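\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Stationary outflows of arbitrary size for compressible viscous fluid\\ in a perturbed half-space and in an exterior domain}
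\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary compressible Navier--Stokes equation with pressure $K\rho^\gamma$, $\gamma>1$, in a three-dimensional perturbed half-space with a prescribed end state. Solutions have been known for supersonic end states and almost constant boundary velocities. We prove that a weak solution exists for every outflow boundary velocity which tends to the end velocity along the wall. The size of the boundary velocity, the curvature of the wall, the Mach number and the Reynolds number are arbitrary. The same proof gives stationary flow past an obstacle at any speed, provided there is some suction, however weak, on the windward side. The main new tool is a regularized Bernoulli function whose square root has finite Dirichlet integral.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equation, stationary solution, outflow problem, large data, Bernoulli function
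\item[{\it 2020 Mathematics Subject Classification:}] 35Q30; 35D30; 76N10; 76N15
\end{description}

\section{Introduction}

We look for stationary flows of an isentropic viscous gas in an unbounded domain $\Omega\subset\R^3$:
\begin{subequations}\label{ns}
\begin{gather}
\dv(\rho u)=0,\label{ns1}\\
\dv(\rho u\otimes u)+\nabla p(\rho)=\mu_1\Delta u+(\mu_1+\mu_2)\nabla\dv u.\label{ns2}
\end{gather}
The unknowns are the density $\rho\ge0$ and the velocity $u$. The pressure is $p(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma>1$, and the viscosities satisfy $\mu_1>0$ and $2\mu_1+3\mu_2\ge0$. We prescribe the velocity on the boundary and a constant end state with $\rho_+>0$:
\begin{equation}\label{ns3}
u=u_b\ \text{ on }\pO,\qquad (\rho,u)\to(\rho_+,u_\infty)\ \text{ as }|x|\to\infty.
\end{equation}
\end{subequations}
Let $n$ be the unit normal pointing out of $\Omega$. Two settings are treated.
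\begin{itemize}
\item[(H)] $\Omega=\{x_1>M(x_2,x_3)\}$ is a perturbed half-space, where $M\in C^2(\R^2)$ has bounded first and second derivatives. The end velocity is $u_\infty=(u_+,0,0)$ with $u_+<0$, and
\[
u_b-u_\infty\in W^{1,\infty}(\pO)\cap H^1(\pO),\qquad \inf_{\pO}u_b\cdot n>0.
\]
\item[(E)] $\Omega$ is a connected exterior domain with $C^2$ boundary, $u_\infty\in\R^3$ is arbitrary, $u_b$ is Lipschitz, and
\[
u_b\cdot n\ge0\ \text{ on }\pO,\qquad u_b\cdot n>0\ \text{ wherever }u_\infty\cdot n\ge0.
\]
\end{itemize}

Setting (H) is the \emph{outflow problem}. Its possible asymptotic states on the half line were classified by Matsumura \cite{Ma}. Kawashima, Nishibata and Zhu \cite{KNZ} determined when a planar stationary solution exists, and proved its stability for small boundary strength. Multidimensional stability in a flat half-space is due to Kagei and Kawashima \cite{KK}, and convergence rates to Nakamura and Nishibata \cite{NN}. For a curved wall the stationary problem is no longer an ordinary differential equation. It was solved by Suzuki and Zhang \cite{SZ}, and for heat-conductive gases by Li, Suzuki and Zhang \cite{LSZ}, for supersonic end states and small data. In exterior domains, Novotn\'y and Padula \cite{NP} constructed flows with small nonzero $u_\infty$, and Hashimoto and Matsumura \cite{HM} constructed small radial outflows; see \cite{FGS} for a stability result.

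The theory for large data started with Lions \cite{Li}. In a bounded domain with $u_b=0$, the admissible range of $\gamma$ was enlarged in \cite{NS,FSW}, and Plotnikov and Weigant \cite{PW} reached all $\gamma>1$. Flows driven through the boundary are harder, because the pressure does work on the boundary and the total mass is not given. Feireisl and Novotn\'y \cite{FN} treated large boundary data in bounded domains for the hard-sphere pressure, which bounds the density from the outset. The recent paper \cite{MNPTW} still describes this as the only available framework.

The purpose of this paper is to solve \eqref{ns} in both settings, for every $\gamma>1$ and with no smallness assumption. For incompressible fluid, large-data existence of flow past an obstacle is Leray's theorem \cite{Le}.

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\cM$ for the Hardy--Littlewood maximal operator, and $t_+=\max\{t,0\}$ for the positive part of an expression $t$. Integrals without a domain are over $\Omega$. We set $(a\otimes b):\nabla\vp=a\cdot(b\cdot\nabla)\vp$ and
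\[
\mu:=2\mu_1+\mu_2,\qquad \bS:=\mu_1\nabla u+(\mu_1+\mu_2)(\dv u)I,
\]
so that $\bS:\nabla u\ge\mu_1|\nabla u|^2$. For a function $b(\rho)$ we put $\hat b(\rho):=\rho b'(\rho)-b(\rho)$.

Let $d(x)$ be the distance to $\pO$. We fix $d_0>0$ so small that the following holds. In the collar $\{d<8d_0\}$, the function $d$ is $C^2$ with bounded derivatives and normal coordinates are bi-Lipschitz. For $x\in\pO$ and $2\le t\le4$, the sets $\Omega\cap B(x,td_0)$ are uniformly Lipschitz and star-shaped with respect to a ball of radius $d_0/4$. Functions on $\pO$ are extended to the collar as constants along normals; thus $\nabla d=-n$. We use the cut-off functions
\[
\psi_\iota:=\min\{1,(d/\iota-1)_+\},\qquad \zeta_R(x):=\zeta(x/R),
\]
where $\zeta\in C_c^\infty(\R^3;[0,1])$ equals $1$ on the unit ball.

We also fix $r\in(3/2,2)$, $s\in(1,\min\{\gamma,3/2\})$ and $\kappa:=2-2/r$ such that
\begin{equation}\label{expo}
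3-(3-\kappa)s/\gamma\ge 2s(3/r-1).
\end{equation}
This is possible because the inequality is strict at $(r,s)=(2,1)$.

The constants in $\lesssim$ and $\approx$, and the constants $c,C$, depend only on $\Omega$, $\mu_1$, $\mu_2$, $K$, $\gamma$ and the data in \eqref{ns3}. Any further dependence is displayed.

\subsection{Main results}

We first recall the result from which this work starts.

\begin{proposition}[\cite{SZ}]\label{pSZ}
Let $\Omega$ be a perturbed half-space with $M\in H^9(\R^2)$, and let $u_+<-\sqrt{p'(\rho_+)}$. Suppose that $|\tilde u_b-u_+|+\|u_b-(\tilde u_b,0,0)\|_{H^{13/2}(\pO)}$ is sufficiently small for some constant $\tilde u_b$. Then there is a locally unique and asymptotically stable strong stationary solution which attains the end state as $x_1\to\infty$.
\end{proposition}

For large data we work with the following class.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{ns} is a pair $(\rho,u)$ with $\rho\ge0$,
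\begin{equation}\label{class}
\begin{gathered}
\nabla u\in L^2(\Omega),\qquad u-u_\infty\in L^6(\Omega),\\
p(\rho)-p(\rho_+)\in L^s(\Omega)+L^6(\Omega),\qquad \rho|u|^2\in L^s_\loc(\ol\Omega),
\end{gathered}
\end{equation}
and the following properties. The trace of $u$ is $u_b$. Equations \eqref{ns1}, \eqref{ns2} and
\begin{equation}\label{ren}
\dv(b(\rho)u)+\hat b(\rho)\dv u=0
\end{equation}
hold in the sense of distributions, for all $b\in C^1[0,\infty)$ which are constant for large $\rho$. There is a mass flux $J\ge0$ in $L^\gamma_\loc(\pO)$, vanishing where $u_b\cdot n=0$, such that $\int\rho u\cdot\nabla\vp=\int_{\pO}J\vp$ for all $\vp\in C^1_c(\R^3)$.
\end{definition}

By \eqref{class}, the integral of $|\rho-\rho_+|+|u-u_\infty|$ over $\Omega\cap B(x,1)$ tends to zero as $|x|\to\infty$. So both components of the end state are attained.

\begin{theorem}\label{thH}
Let $\gamma>1$ and let {\rm(H)} hold. Then \eqref{ns} has a weak solution.
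\end{theorem}

\begin{theorem}\label{thE}
Let $\gamma>1$ and let {\rm(E)} hold. Then \eqref{ns} has a weak solution.
\end{theorem}

Suzuki and Zhang singled out outflow in the normal direction as the physically natural condition. Their theorem covers it only for nearly flat walls. This restriction now disappears.

\begin{corollary}
Let $\gamma>1$ and $\rho_+>0$. For every $M\in H^9(\R^2)$ and every $u_+<0$, problem \eqref{ns} in the perturbed half-space with $u_b=|u_+|n$ has a weak solution. In every connected $C^2$ exterior domain, the same holds for every $u_\infty\in\R^3$ and $u_b=\sigma n$ with any constant $\sigma>0$.
\end{corollary}

Both theorems rest on the following property of stationary flows, which involves no boundary condition. Let $h(\rho):=\int_0^\rho p'(t)t^{-1}dt$ be the enthalpy.

\begin{theorem}\label{thB}
Let $\Omega$ be as in {\rm(H)} or {\rm(E)}. Let $(\rho,u)$ solve \eqref{ns1} and \eqref{ns2} in the sense of distributions, with $\nabla u\in L^2(\Omega)$ and $p(\rho),\rho|u|^2\in L^1_\loc(\Omega)$. Then there are nonnegative functions $\rho_*$, $g$ and $Z\in H^1_\loc(\Omega)$ such that
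\[
Z^2=\tfrac12|u|^2+h(\rho_*),\qquad |\nabla u|+|\nabla Z|+|p(\rho)-p(\rho_*)|\le g,\qquad \|g\|\lesssim\|\nabla u\|.
\]
\end{theorem}

\begin{remark}
The end state may be subsonic, sonic or supersonic, and the outflow may be arbitrarily slow or fast on an arbitrarily large part of the wall. In contrast, no planar solution exists for a supersonic end state if the outflow is too slow \cite{KNZ}.

We do not prove uniqueness, regularity, absence of vacuum or stability. Unlike Proposition \ref{pSZ}, Theorem \ref{thH} does not allow a planar layer at tangential infinity; it corresponds to $\tilde u_b=u_+$. The case $\gamma=1$ and the case of an obstacle without suction are not covered.
\end{remark}

Let us describe the proof. The energy identity says that the dissipation equals the work of the force on the wall. The difficulty is that this force may be as large as the dissipation, or larger. A large force means high pressure, hence large values of the Bernoulli function $\frac12|u|^2+h(\rho)$, at the wall. Since the wall absorbs fluid, energy must then be supplied to the region of large values, and only viscosity can do this. We show that the supply is a small fraction of the dissipation by testing \eqref{ns2} with $\theta u$, where $\theta$ is a slowly varying function of the Bernoulli function.

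The true Bernoulli function cannot be used here, since $\rho$ has no derivatives. Theorem \ref{thB} provides a substitute, and all the errors it causes are quadratic in $g$. Level sets of the Bernoulli function are familiar in the incompressible theory \cite{KPR}, where a maximum principle is available. Logarithmically slow cut-offs go back to Hopf \cite{Ho}.

The paper is organized as follows. Section \ref{s2} embeds \eqref{ns} in a family of problems. Section \ref{s3} proves Theorem \ref{thB} and the a priori estimate of the work. Section \ref{s4} constructs the solutions by a degree argument and two limit passages. General inequalities are collected in Appendix \ref{sA}.

\section{Reformulation}\label{s2}

From now on $p$ denotes the stiffened pressure
\[
p(\rho):=K\rho^\gamma+\delta\rho^m,\qquad m:=\gamma+6,\quad \delta\in[0,1],
\]
and $h$ denotes its enthalpy. Generic constants do not depend on $\delta$. We put
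\[
p_+:=p(\rho_+),\qquad P(\rho):=\int_0^\rho h,\qquad E(\rho):=P(\rho)-P(\rho_+)-h(\rho_+)(\rho-\rho_+).
\]
The following relations are checked term by term:
\begin{gather}
\rho h=P+p,\qquad \rho h\approx\rho^2h'\approx P\approx p,\qquad t^\gamma p(\rho)\le p(t\rho)\le t^mp(\rho)\quad(t\ge1),\label{p1}\\
|\rho-\varrho|\le\frac{\varrho}{p(\varrho)}|p(\rho)-p(\varrho)|,\qquad \max\{\rho,\varrho\}\,|h(\rho)-h(\varrho)|\lesssim|p(\rho)-p(\varrho)|.\label{p2}
\end{gather}
The function $\Pi:=p\circ h^{-1}$ is the Legendre transform of $P$. It is convex, $\Pi(0)=0$, and
\begin{equation}\label{leg}
\rho y-P(\rho)\le\Pi(y)\qquad(\rho,y\ge0).
\end{equation}

For $\tau\in[0,1]$ and $j\in\mathbb N$ we replace the data $(u_\infty,u_b)$ by
\[
\bigl(u_\infty,\ u_\infty+\tau\zeta_j(u_b-u_\infty)\bigr)\ \text{ in case (H)},\qquad (\tau u_\infty,\ \tau u_b)\ \text{ in case (E)},
\]
and keep the symbols $u_\infty,u_b$ for the new data. Put
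\[
w:=u_b-u_\infty,\qquad \nu:=u_b\cdot n,\qquad V:=u-u_\infty,\qquad W:=(1-d/d_0)_+w.
\]
Then $W$ is Lipschitz with bounded support. Let $\lambda=1$ in case (H) and $\lambda=\tau$ in case (E). By the hypotheses on the data, and the compactness of $\pO$ in case (E), there is a constant $\Lambda>0$ such that, uniformly in $\tau$ and $j$,
\begin{equation}\label{data}
\begin{gathered}
|u_\infty|+\|w\|_{W^{1,\infty}\cap H^1(\pO)}\lesssim\lambda,\qquad (w+\Lambda u_b)\cdot n\gtrsim\lambda,\\
\nu\ge0,\qquad\text{and }\nu\gtrsim1\text{ in case (H)}.
\end{gathered}
\end{equation}
In view of \eqref{ns1}, the momentum equation reads $\dv\bT=0$, where
\[
\bT:=\bS-V\otimes\rho u-(p-p_+)I.
\]
The \emph{work} of a solution is
\[
\cW:=\int\bT:\nabla W.
\]

\section{A priori estimate}\label{s3}

The aim of this section is the following proposition.

\begin{proposition}\label{apriori}
Let $\delta\in(0,1]$ and $D\ge1$. Let $(\rho,u)$ be a weak solution for the data of Section \ref{s2}, such that
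\begin{equation}\label{level}
\begin{gathered}
\|\nabla u\|^2\lesssim D,\qquad p-p_+\in L^2(\Omega)+L^6(\Omega),\\
\int_{\{d<d_0\}}\min\{1,|\rho-\rho_+|^2\}\lesssim D\quad\text{in case {\rm(H)}}.
\end{gathered}
\end{equation}
Then $\cW\le D/4+C_0$, where $C_0$ is independent of $\delta$, $\tau$, $j$ and $D$.
\end{proposition}

\subsection{Local estimate}

A \emph{cell} is a ball $B(x_0,\ell)$ such that either $B(x_0,4\ell)\subset\Omega$ (interior cell), or $x_0\in\pO$ and $\ell=d_0$ (boundary cell). Put $O_t:=\Omega\cap B(x_0,t\ell)$. In this subsection all derivatives, distances and norms refer to the variable $(x-x_0)/\ell$, and $\|\cdot\|_*$ is the norm of $W^{1,r}(O_4)$.

The next lemma is a potential estimate of the kind used in \cite{FSW,PW}, and its boundary test function is modelled on those works. In interior cells we need a version that is linear in the oscillation of $u$, whatever the Mach number. We obtain it from a test function which is constant along the mean flow.

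\begin{lemma}\label{local}
Let $v=u-\bar u$ with a constant vector $\bar u$, where $\bar u=0$ for a boundary cell. Suppose that $p$ and $\rho|u|^2$ are integrable on $O_4$, and that
\[
\dv(v\otimes\rho u)+\nabla p=\dv G+F\quad\text{in }O_4.
\]
If a number $\varrho>0$ satisfies
\[
\|p\|_{L^1(O_1)}+\|G\|_{L^r(O_4)}+\|F\|_{L^1(O_4)}+\varrho\|u\|_*\|v\|_*\lesssim p(\varrho),
\]
then $\|\rho f_1f_2\|_{L^s(O_2)}\lesssim\varrho\|f_1\|_*\|f_2\|_*$ for all $f_1,f_2\in W^{1,r}(O_4)$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(t):=\sup_{y\in O_t,\ 0<\iota\le1}\iota^{-\kappa}\int_{O_t\cap B(y,\iota)}\Bigl(1+\frac p{p(\varrho)}\Bigr).
\]
We first show that, for $2\le t<t'\le4$,
\begin{equation}\label{mor}
\Phi(t)\lesssim\frac1{t'-t}\Bigl(1+\frac1{p(\varrho)}\int_{O_{t'}}(p+\rho|u||v|)\Bigr).
\end{equation}
It suffices to find a Lipschitz field $\xi$, vanishing on $\pO$ in the boundary case, with
\begin{equation}\label{xi}
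\begin{gathered}
|\xi|\lesssim1,\qquad \|\nabla\xi\|_{L^{r'}(O_4)}\lesssim\iota^{\kappa-1},\\
\dv\xi\ge c\,\iota^{-1}\mathbf 1_{B(y,\iota)}-C,\qquad (v\otimes u):\nabla\xi\ge-C|u||v|,
\end{gathered}
\end{equation}
where $r'=2/\kappa\in(2,3)$ is the conjugate exponent. Indeed, \eqref{mor} follows on testing the equation with $\xi$ times a cut-off between the radii $t$ and $t'$.

For an interior cell, choose a unit vector $e$ with $\bar u\in\R e$. Let $x_\perp$ be the component of $x-y$ orthogonal to $e$, and take $\xi=x_\perp/\max\{\iota,|x_\perp|\}$. The matrix $\nabla\xi$ is symmetric and nonnegative, and it annihilates $\bar u$. Hence $(v\otimes u):\nabla\xi=(v\otimes v):\nabla\xi\ge0$. The other properties in \eqref{xi} are immediate.

For a boundary cell, take
\[
\xi=(\arctan\sigma_++\arctan\sigma_-)\nabla d,\qquad \sigma_\pm:=\frac{d\pm d(y)}{L},\qquad L:=\iota+|x-y|^2.
\]
For $\sigma=\sigma_\pm$ we have $\nabla\arctan\sigma=(\nabla d-\sigma\nabla L)/(L(1+\sigma^2))$ and $|\nabla L|^2\le4L$. Therefore every vector $e$ satisfies
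\[
(e\cdot\nabla d)(e\cdot\nabla\arctan\sigma)\ge\frac{(e\cdot\nabla d)^2}{2L(1+\sigma^2)}-2|e|^2.
\]
On $B(y,\iota)$ we have $L\le2\iota$ and $|\sigma_-|\le1$. Taking for $e$ the coordinate vectors and $u=v$, we obtain the second line of \eqref{xi}. Moreover,
\[
|\nabla\xi|\lesssim|x-y|^{-1}+\bigl(L^2+|d-d(y)|^2\bigr)^{-1/2}.
\]
Integrating first in the normal direction gives
\[
\int_{O_4}|\nabla\xi|^{r'}\lesssim1+\int_{\R^2}(\iota+|x'|^2)^{1-r'}dx'\lesssim\iota^{2-r'}.
\]
Thus \eqref{xi} and \eqref{mor} hold. In particular $\Phi(3)<\infty$.

By \eqref{p1}, $\rho\le\varrho(1+p/p(\varrho))^{1/\gamma}$. H\"older's inequality then gives
\[
\int_{O_t\cap B(y,\iota)}\rho^s\lesssim\varrho^s\Phi(t)^{s/\gamma}\iota^{3-(3-\kappa)s/\gamma}.
\]
By \eqref{expo} and Lemma \ref{adams},
\begin{equation}\label{bil}
\|\rho f_1f_2\|_{L^s(O_t)}\lesssim\varrho\,\Phi(t)^{1/\gamma}\|f_1\|_*\|f_2\|_*.
\end{equation}
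Hence $\|\rho|u||v|\|_{L^s(O_t)}\lesssim p(\varrho)\Phi(t)^{1/\gamma}$, and Lemma \ref{necas} yields $\|p\|_{L^s(O_t)}\lesssim p(\varrho)(1+\Phi(t)^{1/\gamma})$. We insert both bounds in \eqref{mor} and use Young's inequality:
\[
\Phi(t)\le\tfrac12\Phi(t')+C(t'-t)^{-\gamma/(\gamma-1)}\qquad(2\le t<t'\le3).
\]
The usual iteration over radii gives $\Phi(2)\lesssim1$. Now \eqref{bil} is the assertion.
\end{proof}

\subsection{Regularized Bernoulli function}

\begin{proof}[Proof of Theorem \ref{thB}]
We prove the theorem for the stiffened pressure, uniformly in $\delta\in[0,1]$. Extend $\nabla u$ by zero. Let $Q$ run through the Whitney cubes of $\Omega$, and set
\[
g_0:=(\cM|\nabla u|^r)^{1/r},\qquad g_1:=g_0+\sum_Q\Bigl(\frac1{|Q|}\int_Q|\nabla u|\Bigr)\mathbf 1_{C_*Q},
\]
where $C_*Q$ is a sufficiently large fixed dilate of $Q$. Since $r<2$, we have $\|g_0\|\lesssim\|\nabla u\|$. Since $\int_{C_*Q}|f|\lesssim\int_Q\cM f$, duality gives $\|g_1\|\lesssim\|\nabla u\|$, as in \cite{Bo}.

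With a large constant $A$, define $\rho^\pm$ and $Z^\pm$ by
\[
p(\rho^\pm)=(p(\rho)\pm Ag_1)_+,\qquad Z^\pm:=\bigl(\tfrac12|u|^2+h(\rho^\pm)\bigr)^{1/2}.
\]
Let $d_g(x,y)$ be the infimum of $\int g_0\,ds$ over rectifiable curves joining $x$ and $y$ in $\Omega$. Let $\Omega_0$ be the set of common Lebesgue points of $u$, $\nabla u$ and $p$ at which $g_1$ is finite. The main step is the two-point inequality
\begin{equation}\label{two}
Z^-(x)\le Z^+(y)+C\,d_g(x,y)\qquad(x,y\in\Omega_0).
\end{equation}
We may assume $x\ne y$ and $d_g(x,y)<\infty$.

\medskip
\noindent\emph{Step 1: a chain of balls.}
In both settings $\Omega$ is a uniform domain. That is, $x$ and $y$ are joined by a curve of length $\lesssim|x-y|$ on which $d$ is at least a constant times the arc length to the nearer end. Along this curve we place balls of radius $\frac18\min\{d,|x-y|\}$. We continue at both ends with concentric balls shrinking geometrically to $x$ and to $y$.

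This gives interior cells $B_i=B(x_i,\ell_i)$, $i\in\mathbb Z$, with
\[
|x_{i+1}-x_i|+|\ell_{i+1}-\ell_i|\le\ell_i/8.
\]
Each $B_i$ lies within distance $C\ell_i$ of $x$ or $y$, and each dyadic range of radii occurs a bounded number of times. Let $\bar u_i$ be the mean of $u$ on $4B_i$, let $S_i^r$ be the mean of $|\nabla u|^r$ on $4B_i$, and put $L:=\sum_i\ell_iS_i$.

We have $S_i\lesssim g_0$ at every point within distance $C\ell_i$ of $B_i$. Any curve from $x$ to $y$ crosses all dyadic annuli of radius at most $|x-y|$ around both points. Therefore
\begin{equation}\label{chain}
S_i\lesssim g_0(x)+g_0(y),\qquad L\lesssim d_g(x,y).
\end{equation}
Poincar\'e's inequality gives $|\bar u_i-u(x)|+|u(y)-u(x)|\lesssim L$. Put $U:=Z^-(x)+L$. In the cell $B_i$ we then have
\begin{equation}\label{cellu}
\|u\|_*\lesssim U,\qquad\|u-\bar u_i\|_*\lesssim\ell_iS_i.
\end{equation}
It suffices to prove
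\begin{equation}\label{twoh}
h(\rho^-(x))\le h(\rho^+(y))+CUL.
\end{equation}
Indeed, this gives $Z^-(x)^2\le Z^+(y)^2+CUL$. Considering separately $Z^-(x)\le L$ and $Z^-(x)>L$, we get $Z^-(x)\le Z^+(y)+CL$, and \eqref{two} follows from \eqref{chain}.

\medskip
\noindent\emph{Step 2: the pressure along the chain.}
Put $\varrho:=\rho(x)$. In proving \eqref{twoh} we may assume $\rho^+(y)<\rho^-(x)$ and $UL\le c_0h(\varrho)$, with a small constant $c_0$. Then
\begin{equation}\label{small}
Ag_1(x)\le p(\varrho),\qquad Ag_1(y)\le p(\varrho),\qquad\varrho UL\lesssim c_0p(\varrho).
\end{equation}
Take a smooth radial function $a\ge0$ with integral one, supported in $B(0,3/2)$ and positive on the closed unit ball. Let
\[
a_i:=\ell_i^{-3}a\bigl((\cdot-x_i)/\ell_i\bigr),\qquad q_i:=\int(p-\mu\dv u)\,a_i.
\]
We can write $a_{i+1}-a_i=\dv\xi_i$ with $\xi_i\in C_c^\infty(2B_i)$ and $|\nabla\xi_i|\lesssim\ell_i^{-3}$. If the two balls are concentric, we take $\xi_i$ radial, so that $\curl\xi_i=0$. The equations give
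\[
\nabla(p-\mu\dv u)=-\mu_1\curl\curl u-\dv((u-\bar u_i)\otimes\rho u).
\]
Testing with $\xi_i$, we obtain
\begin{equation}\label{step}
|q_{i+1}-q_i|\lesssim\ell_i^{-3}\int_{2B_i}\rho|u||u-\bar u_i|+e_i,
\end{equation}
where $e_i=0$ for concentric balls and $e_i=\ell_i^{-3}\int_{2B_i}|\nabla u|$ otherwise.

Among the balls with $e_i\ne0$, a bounded number have radius $|x-y|/8$. The others have radius $d(x_i)/8$, and for them $2B_i$ is covered by boundedly many Whitney cubes $Q$ of comparable size with $x$ or $y$ in $C_*Q$. Each cube is used boundedly often. Hence $\sum_ie_i\lesssim g_1(x)+g_1(y)$.

Suppose that $q_i\le2p(\varrho)$. Since $p\ge0$, its mean on $B_i$ is $\lesssim p(\varrho)+S_i\lesssim p(\varrho)$. By \eqref{chain}, \eqref{cellu} and \eqref{small}, Lemma \ref{local} applies in $B_i$ with $G=\bS$ and $F=0$. Its constants are independent of $A\ge1$ and $c_0\le1$. So the first term on the right of \eqref{step} is $\lesssim\varrho U\ell_iS_i$.

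As $i\to-\infty$, $q_i$ tends to $p(\varrho)-\mu\dv u(x)$, and $|\dv u(x)|\lesssim g_1(x)$. If $A$ is large and $c_0$ is small, induction on $i$ and \eqref{small} therefore show that
\[
|q_i-p(\varrho)|\le C\bigl(\varrho UL+g_1(x)+g_1(y)\bigr)\le p(\varrho)\qquad\text{for all }i.
\]
Let $i\to+\infty$. For $A$ large we find
\[
0<p(\rho^-(x))-p(\rho^+(y))\le C\varrho UL-\tfrac12Ag_1(x).
\]
For $c_0$ small this forces $Ag_1(x)\le p(\varrho)/2$, so that $\rho^-(x)\ge\varrho/2$. The second inequality in \eqref{p2} now gives \eqref{twoh}. Thus \eqref{two} is proved.

\medskip
\noindent\emph{Step 3: definition of $Z$.}
Following McShane's extension formula, set
\[
Z(x):=\inf_{y\in\Omega_0}\{Z^+(y)+Cd_g(x,y)\}\qquad(x\in\Omega_0),
\]
with the constant of \eqref{two}. Then $Z^-\le Z\le Z^+$ and $|Z(x)-Z(y)|\le Cd_g(x,y)$. For $|x-y|<d(x)/4$, averaging over broken lines from $x$ to $y$ gives
\[
d_g(x,y)\lesssim|x-y|\bigl(\cM g_0(x)+\cM g_0(y)\bigr).
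\]
Thus $Z$ is locally Lipschitz on each sublevel set of $\cM g_0$, and so it is measurable. By the pointwise characterization of Sobolev functions \cite{Ha}, $Z\in H^1_\loc(\Omega)$ and $|\nabla Z|\lesssim\cM g_0$.

Define $\rho_*$ by $h(\rho_*)=Z^2-|u|^2/2$. Then $\rho^-\le\rho_*\le\rho^+$, and the theorem holds with $g:=C(g_1+\cM g_0)$.
\end{proof}

\subsection{Interior estimate}

In the rest of this section $(\rho,u)$ is as in Proposition \ref{apriori}. We assume $\lambda>0$, since otherwise $\cW=0$. Take $Z,\rho_*,g$ from Theorem \ref{thB}, so that $\|g\|^2\lesssim D$. Put $p_*:=p(\rho_*)$ and $Z_\infty:=(\frac12|u_\infty|^2+h(\rho_+))^{1/2}$.

We shall choose a small $\eta\le1/4$ and then large numbers $z_0\ll z_1\ll z_2$, in this order and depending only on the original data. We require
\[
z_0\ge\max\{\eta^{-1},d_0^{-1},Z_\infty+1\},\qquad z_0^2\ge h(1)+\sup|u_b|^2+|u_\infty|^2,
\]
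and that $Z>z_0$ implies $|V|+|p-p_+|+g>1$. Then $\{Z>z_0\}$ has finite measure. By \eqref{level} and $\delta>0$,
\begin{equation}\label{integ}
p,\ p_*,\ \bT\in L^2,\quad\rho\in L^{12},\quad u\in L^6\qquad\text{on every subset of finite measure}.
\end{equation}
Define
\[
\theta(z):=\min\{1,(z/z_2)^\eta\}\,\bigl(\min\{1,(z/z_0-1)_+\}\bigr)^2,\qquad\Psi(z):=\int_0^zt^2\theta'(t)\,dt.
\]
We take $z_2$ so large that $(2z_0/z_2)^\eta\le\eta$. Then
\begin{equation}\label{theta}
0\le z\theta'\lesssim\eta,\qquad(\sqrt\theta)'\lesssim z_0^{-1},\qquad\Psi\le\bigl(4z_0^2+\eta\min\{z,z_2\}^2\bigr)\theta.
\end{equation}
Below $\theta$ and $\Psi$ stand for $\theta(Z)$ and $\Psi(Z)$, and $Y:=5z_0^2+\eta\min\{Z,z_2\}^2$. Since $|u|\le\sqrt2Z$,
\begin{equation}\label{slow}
|u||\nabla\theta|\lesssim\eta g.
\end{equation}
In particular $\theta u\in H^1(\Omega)$.

\begin{lemma}\label{interior}
We have
\[
-\int\bT:\nabla(\theta u)\le C\eta\|g\|^2+\int_{\pO}\theta\,\Pi(Y)\,\nu.
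\]
\end{lemma}

\begin{proof}
Put $Q:=\Psi+\theta(\frac12|u|^2-u\cdot u_\infty)$. Using $\rho h=P+p$ and $\nabla\Psi=Z^2\nabla\theta$, we compute
\begin{align*}
\bT:\nabla(\theta u)={}&\theta\,\bS:\nabla u+p_+\dv(\theta u)+\bS:(u\otimes\nabla\theta)-\rho\bigl(h(\rho)-h(\rho_*)\bigr)u\cdot\nabla\theta\\
&+\bigl\{Pu\cdot\nabla\theta-p\theta\dv u-\rho u\cdot\nabla Q\bigr\}.
\end{align*}
The first two terms have nonnegative integrals. The next two are $O(\eta g^2)$ by \eqref{slow} and \eqref{p2}.

For the terms in braces we use $\dv(Pu)+p\dv u=0$, which follows from \eqref{ren} by truncation. We test it with $\psi_\iota\zeta_R\theta$. This is justified by mollifying $P$ and applying Lemma \ref{comm}, because $P\in L^2_\loc$ and $|u||\nabla\theta|\in L^2$. We also test \eqref{ns1} with $\psi_\iota\zeta_RQ\in W^{1,3/2}$, which is allowed since $\rho u\in L^3_\loc$. By \eqref{integ} we may let $R\to\infty$. The result is
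\[
\int\psi_\iota\bigl\{Pu\cdot\nabla\theta-p\theta\dv u-\rho u\cdot\nabla Q\bigr\}=\frac1\iota\int_{\{\iota<d<2\iota\}}(P\theta-\rho Q)\,u\cdot n.
\]
On the right we replace $u$ by $u_b$, both in $Q$ and in $u\cdot n$. The integrand changes by at most
\[
C(z_2)\,\mathbf 1_{\{Z>z_0\}}(P+\rho+\rho|u|^2)\,|u-u_b|.
\]
By \eqref{integ} and Lemma \ref{hardy}, the resulting error tends to zero with $\iota$.

After the replacement $Q\le\theta Y$, so \eqref{leg} bounds the integrand from below by $-\theta\Pi(Y)\nu$. The function $\theta\Pi(Y)$ is a Lipschitz function of $Z$ supported in a set of finite measure. Hence it belongs to $W^{1,1}(\Omega)$, and its strip averages converge to its trace. This proves the lemma.
\end{proof}

\subsection{Boundary estimate}

We next extend the boundary values of $w+\Lambda\theta u$ into a layer whose thickness depends on the solution. Let
\[
\Gamma(z):=(z_0+z)\,h^{-1}\bigl((z_0+z)^2\bigr),
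\]
and write $\Gamma$ for $\Gamma(Z)$. By \eqref{p1},
\begin{equation}\label{Gam}
\Gamma\ge\max\{z_0,\rho_*(1+Z)\},\qquad0\le\Gamma'(z)\lesssim\frac{\Gamma(z)}{z_0},\qquad\Gamma(z)\lesssim\frac{\Pi(z^2)}z\quad(z\ge z_0).
\end{equation}
Take a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
\chi:=\chi_0(d\,\Gamma)\chi_0(\eta|u|),\qquad a:=w+\Lambda\theta u_b,\qquad\omega^2:=\theta+\lambda^{-2}(|w|^2+|\nabla_{\pO}w|^2).
\]
The function $\chi$ vanishes outside $\Sigma:=\{d\,\Gamma\le1,\ \eta|u|\le1\}\subset\{d\le d_0\}$. On almost every normal segment $Z$ and $u$ are continuous up to the wall. So $\chi$ has trace $1$ if $\eta$ is small.

\begin{lemma}\label{boundary}
If $z_0$ is sufficiently large depending on $\eta$, then $\chi a\in H^1(\Omega)$ and
\[
\int\bT:\nabla(\chi a)\le C\eta\|g\|^2+\int_{\pO}\bigl\{-(p_*-p_+)\,a\cdot n+C(\eta)\lambda\,\omega^2\Gamma\bigr\}.
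\]
The constants $C$ and $C(\eta)$ do not depend on $z_0$ or $z_2$.
\end{lemma}

\begin{proof}
We have $\omega\lesssim1$ and $\nabla p_*=\rho_*\nabla(Z^2-|u|^2/2)$. By \eqref{data}, \eqref{theta} and \eqref{Gam},
\[
|\chi a|\lesssim\lambda\omega\mathbf 1_\Sigma,\qquad|\nabla(\chi a)|\lesssim\lambda\omega(\Gamma+\eta g)\mathbf 1_\Sigma,\qquad|\nabla p_*|\lesssim\Gamma g.
\]
On $\Sigma$ we have $\Gamma\le C(\eta,z_0)(1+p_*)$, and $\omega$ is supported in a set of finite measure. Hence \eqref{integ} gives $\chi a\in H^1(\Omega)$ and $(p_*-p_+)\chi a\in W^{1,1}(\Omega)$. Integration by parts yields
\[
\int\bT:\nabla(\chi a)+\int_{\pO}(p_*-p_+)a\cdot n=\int\bigl(\bS-V\otimes\rho u-(p-p_*)I\bigr):\nabla(\chi a)+\int\chi a\cdot\nabla p_*.
\]
From $p\le p_*+g$ we get $\rho\lesssim\rho_*+g^{1/\gamma}$. On $\Sigma$ we therefore have
\[
|V|\lesssim\eta^{-1},\qquad\rho|u||V|\lesssim g+C(\eta)\Gamma|V|,\qquad\Gamma|V|\lesssim\frac{|u-u_b|}d+\omega\Gamma.
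\]
By Young's inequality and Lemma \ref{hardy}, the right hand side of the identity is at most
\begin{equation}\label{layer}
C\eta\|g\|^2+C(\eta)\lambda\int_\Sigma\omega^2\Gamma^2.
\end{equation}

It remains to estimate the last integral. Denote by $Z_b,\omega_b,\Gamma_b$ the traces of $Z,\omega,\Gamma$, extended along normals. By \eqref{theta}, $|\omega-\omega_b|\lesssim|Z-Z_b|/z_0$. If $|Z-Z_b|\le z_0$, then $\Gamma\lesssim\Gamma_b$ by \eqref{Gam}. Otherwise $\omega\lesssim1\le|Z-Z_b|/z_0$. Since $\Gamma\le1/d$ on $\Sigma$, in both cases
\[
\omega^2\Gamma^2\mathbf 1_\Sigma\lesssim\omega_b^2\min\{\Gamma_b,d^{-1}\}^2+\frac{|Z-Z_b|^2}{z_0^2d^2}.
\]
Integrating along normals and using Lemma \ref{hardy}, we obtain
\[
\int_\Sigma\omega^2\Gamma^2\lesssim\int_{\pO}\omega^2\Gamma+z_0^{-2}\|g\|^2.
\]
We insert this in \eqref{layer} and choose $z_0$ with $C(\eta)z_0^{-2}\le\eta$.
\end{proof}

\subsection{Completion of the a priori estimate}

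\begin{proof}[Proof of Proposition \ref{apriori}]
The field $W-\chi a+\Lambda\theta u$ belongs to $H^1_0(\Omega)$ and is supported in a set of finite measure. By \eqref{integ} it is an admissible test function for $\dv\bT=0$. Lemmas \ref{interior} and \ref{boundary} give
\begin{equation}\label{WI}
\cW\le C\eta D+\int_{\pO}I,\qquad I:=-(p_*-p_+)a\cdot n+\Lambda\theta\Pi(Y)\nu+C(\eta)\lambda\omega^2\Gamma.
\end{equation}
On the wall $p_*=\Pi(Z^2-|u_b|^2/2)$. By the convexity of $\Pi$ and \eqref{Gam}, we can choose $z_1$, independently of $z_2$, such that
\[
\Pi(Y)\le\Pi(2\eta Z^2)\le4\eta p_*,\qquad p_++C(\eta)\Gamma\le\eta p_*\qquad\text{on }\pO\cap\{Z\ge z_1\}.
\]
Where $Z\ge z_2$, we have $\theta=1$, so $a\cdot n\gtrsim\lambda$ by \eqref{data}. There $I\le(-c+C\eta)\lambda p_*\le0$ if $\eta$ is small. In case (E) the remaining part of $\int_{\pO}I$ is at most $C(z_2)$, and the proof is finished by taking $\eta$ small.

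In case (H), put $\tilde Z:=\min\{1,|Z-Z_\infty|\}$. The definition of $Z$ gives
\[
\tilde Z\lesssim\min\{1,|\rho-\rho_+|\}+|V|+g,\qquad|\nabla\tilde Z|\le g.
\]
By \eqref{level} and Lemma \ref{hardy}, $\int_{\pO}\tilde Z^2\lesssim D$. On $\{Z<z_2\}$ we split $I=I_1+I_2$, where
\[
I_1:=\theta\bigl\{\Lambda\nu(p_+-p_*+\Pi(Y))+C(\eta)\Gamma\bigr\}.
\]
Since $\nu\gtrsim1$, we have $I_1\le0$ for $Z\ge z_1$. For $Z<z_1$ we have $I_1\le C(z_1)(z_1/z_2)^\eta\tilde Z^2$, because $\tilde Z=1$ wherever $\theta>0$. Since $\Pi$ is locally Lipschitz, $|p_*-p_+|\le C(z_2)(\tilde Z+|w|)$ on $\pO\cap\{Z<z_2\}$. Hence
\[
I_2\le C(z_2)\bigl(\tilde Z|w|+|w|^2+|\nabla_{\pO}w|^2\bigr).
\]
Altogether, \eqref{WI} becomes
\[
\cW\le\bigl(C\eta+C(z_1)(z_1/z_2)^\eta\bigr)D+C(z_2)\sqrt D.
\]
We fix $\eta$ small, then $z_0$ and $z_1$, and finally $z_2$ large, so that the first coefficient is at most $1/8$. Young's inequality completes the proof.
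\end{proof}

\section{Construction of stationary solutions}\label{s4}

We construct approximate solutions whose dissipation is at most a prescribed number $D$. A degree argument shows that either the full data are reached, or the work is close to $D$. Proposition \ref{apriori} rules out the second possibility in the limit. The regularization is the usual one of \cite{Li,NS}, with the damping centred at the end state.

\subsection{Approximate solutions}

For $\alpha,\ep\in(0,1]$ we consider
\begin{subequations}\label{ap}
\begin{gather}
\ep\int\nabla\rho\cdot\nabla\vp+\int\bigl(\dv(\rho u)+\alpha(\rho-\rho_+)\bigr)\vp=0,\label{ap1}\\
\cB(\xi):=\int(\bT:\nabla\xi+F_0\cdot\xi)=0,\qquad F_0:=\alpha\rho V+\ep(\nabla\rho\cdot\nabla)V,\label{ap2}
\end{gather}
\end{subequations}
for all $\vp\in H^1(\Omega)$ with bounded support and all $\xi\in C_c^\infty(\Omega)^3$. The dissipation is
\[
\cD:=\int\Bigl\{\bS:\nabla u+\alpha(\rho-\rho_+)E'(\rho)+\frac\alpha2(\rho+\rho_+)|V|^2+\ep h'(\rho)|\nabla\rho|^2\Bigr\}+\int_{\pO}E(\rho)\nu.
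\]

\begin{lemma}\label{approx}
Let $\delta,\alpha\in(0,1]$, $j\in\mathbb N$ and $D\ge1$. There exist $\ep\in(0,\alpha]$, $\tau\in[0,1]$ and a solution of \eqref{ap} with $\rho\ge0$, $\rho-\rho_+\in H^1\cap L^m$, $V-W\in H^1_0$ and
\begin{equation}\label{apb}
\cD\le D,\qquad\ep\|\nabla\rho\|(1+\|\nabla u\|)\le\alpha.
\end{equation}
Moreover, with $C_1$ independent of $\delta,\alpha,j,D$,
\begin{equation}\label{alt}
\text{either }\ \tau=1\quad\text{or}\quad\cB(W)\ge\tfrac34D-C_1.
\end{equation}
\end{lemma}

\begin{proof}
Take increasing finite-dimensional spaces $X_k$ whose union is dense in $C_c^\infty(\Omega)^3$. Take $R_k\to\infty$ such that $B(0,R_k)$ contains the supports of $W$ and of the elements of $X_k$. For $v\in X_k$ put $u=u_\infty+W+v$.

We solve the linear problem \eqref{ap1} with $\rho-\rho_+$ and $\vp$ in $\{f\in H^1(\Omega):f=0\text{ for }|x|\ge R_k\}$. Test the homogeneous equation for $f$ with $\min\{f_+/\iota,1\}$ and let $\iota\to0$. Since $\nu\ge0$, we get $\alpha\int f_+\le0$. So the solution is unique, and it exists by the Fredholm alternative. The same test applied to $-\rho$ shows $\rho\ge0$. By De Giorgi's iteration $\rho$ is bounded, locally uniformly in $(\tau,v)$. It depends continuously on $(\tau,v)$ in $H^1$.

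Test \eqref{ap1} with $|V|^2/2$ and with $h(\rho+\iota)-h(\rho_++\iota)$, and let $\iota\to0$. This gives
\begin{equation}\label{energy}
\cD=\cB(v)+\cB(W)+\frac12\int_{\pO}\rho|w|^2\nu.
\end{equation}
In particular $\cD$ is continuous in $(\tau,v)$, and $\{\cD<D\}$ is a bounded, relatively open subset of $[0,1]\times X_k$.

For $\tau=0$ we have $w=0$. Then $\cB(v)=\cD>0$ for $v\ne0$, and $\cD=0$ for $v=0$. So the map $v\mapsto\cB|_{X_k}$ has degree one on the slice $\tau=0$. By homotopy invariance it has a zero either with $\tau=1$ and $\cD<D$, or with some $\tau$ and $\cD=D$. By \eqref{data}, the last term of \eqref{energy} is at most $\cD/4+C_1$. Thus \eqref{alt} holds for this zero.

The bound $\cD\le D$ controls $V$ in $H^1$, $\rho-\rho_+$ in $L^2\cap L^m$, and $\nabla\rho^{m/2}$ in $L^2$, uniformly in $k$. Testing \eqref{ap1} with $\rho-\rho_+$ gives
\[
\ep\|\nabla\rho\|^2\le\frac12\int|\rho^2-\rho_+^2||\dv u|\le C(\alpha,\delta,D).
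\]
So the second inequality in \eqref{apb} holds if $\ep$ was chosen small enough.

Finally let $k\to\infty$ along a subsequence on which the same alternative holds. Locally in $\ol\Omega$, the densities converge strongly in $L^q$ for $q<3m$, and the velocities in $L^q$ for $q<6$. Testing \eqref{ap1} with $\zeta_R(\rho_k-\rho)$ shows that $\nabla\rho_k$ converges strongly in $L^2_\loc(\ol\Omega)$. Hence \eqref{ap} and \eqref{alt} pass to the limit, and \eqref{apb} follows by lower semicontinuity.
\end{proof}

We call these pairs \emph{approximate solutions}. If $b'$ is bounded and Lipschitz, and $\vp$ is Lipschitz with bounded support, then \eqref{ap1} tested with $b'(\rho)\vp$ gives
\begin{equation}\label{apren}
\int(bu-\ep b'\nabla\rho)\cdot\nabla\vp=\int_{\pO}b\vp\nu+\int\vp\bigl(\hat b\dv u+\alpha(\rho-\rho_+)b'+\ep b''|\nabla\rho|^2\bigr).
\end{equation}

\subsection{Uniform estimates}

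Fix a family of boundary cells and of interior cells of radius $d_0/8$, such that the sets $O_2$ cover $\Omega$ and the sets $O_4$ have bounded overlap.

\begin{lemma}\label{uniform}
An approximate solution satisfies, in every cell of this family,
\begin{equation}\label{unif}
\begin{gathered}
\|\nabla u\|+\|V\|_{L^6}+\|p-p_+\|_{L^s+L^6}\le C(D),\\
\|\rho f_1f_2\|_{L^s(O_2)}\le C(D)\|f_1\|_{H^1(O_4)}\|f_2\|_{H^1(O_4)},
\end{gathered}
\end{equation}
with $C(D)$ independent of $\alpha,\delta,\tau,j$. In case {\rm(H)} it also satisfies the last inequality in \eqref{level}.
\end{lemma}

\begin{proof}
The bounds on $u$ follow from \eqref{apb} and Sobolev's inequality. Splitting $\alpha\rho V$ according to whether $\rho\le2\rho_+$, we get $\|F_0\|_{L^1+L^2}\le C(D)$. Also $p-p_+\in L^1+L^2$ and $V\otimes\rho u\in L^2$. So Lemma \ref{global} gives
\begin{equation}\label{N}
N:=\|p-p_+\|_{L^s+L^6}\le C(D)+C\|\rho|u||V|\|_{L^s+L^6}<\infty.
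\end{equation}
By \eqref{ap},
\[
\dv(u\otimes\rho u)+\nabla p=\dv(\bS+\ep u_\infty\otimes\nabla\rho)-F_0-\alpha(\rho-\rho_+)u_\infty.
\]
Hence Lemma \ref{local} applies in each cell with $\bar u=0$ and $p(\varrho)=C(D)(1+N)$. Note that $\varrho\le C(D)(1+N)^{1/\gamma}$.

For $\sigma\in(0,1)$ put $f:=(|V|-\sigma)_+$, so that $\|f\|_{H^1}\le C(\sigma,D)$. By \eqref{p2},
\[
\rho|u||V|\lesssim|V|+\sigma|p-p_+|+C(\sigma)\rho f^2.
\]
Summing the estimate of Lemma \ref{local} over the cells, we get $\|\rho f^2\|_{L^s(\Omega)}\lesssim\varrho\|f\|_{H^1}^2$. Now \eqref{N} gives
\[
N\le C\sigma N+C(\sigma,D)(1+N)^{1/\gamma}.
\]
Taking $\sigma$ small proves \eqref{unif}.

In case (H), take a smooth function $b\approx\min\{1,|\rho-\rho_+|^2\}$ which equals $1$ for $|\rho-\rho_+|\ge\rho_+/2$. Then $|b'|+|\hat b|\lesssim\sqrt b$, and $h'\gtrsim1$ on the support of $b'$. Since $\rho-\rho_+\in L^2$, we may use $\vp=(d_0-d)_+$ in \eqref{apren}. In $\{d<d_0\}$ we have $u\cdot\nabla\vp\ge c-|u-u_b|$. So $X:=\int_{\{d<d_0\}}b$ satisfies $X\lesssim D+\sqrt{XD}$, by \eqref{apb} and Lemma \ref{hardy}. Therefore $X\lesssim D$.
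\end{proof}

\subsection{Compactness}

The next proposition adapts the effective viscous flux argument of Lions \cite{Li} and the truncation argument of Feireisl \cite{Fe} to our boundary and end conditions.

\begin{proposition}\label{compact}
Fix $D$. Let $(\rho_i,u_i)$ be either approximate solutions with $\alpha_i\to0$, or weak solutions satisfying \eqref{unif}. Suppose that $\delta_i\to\delta\in[0,1]$ and that the data converge locally uniformly. Then a subsequence converges almost everywhere to a pair $(\rho,u)$ satisfying \eqref{ns1}, \eqref{ns2}, \eqref{ren}, \eqref{unif} and $u|_{\pO}=u_b$. Moreover $\bT_i\rightharpoonup\bT$ in $L^s_\loc(\ol\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $u_i\to u$ weakly in $H^1_\loc(\ol\Omega)$ and almost everywhere, and that $\rho_i$ generates a Young measure. A bar denotes the mean with respect to this measure. We write $p_i$ for the pressure of the $i$-th solution and $p$ for the limiting pressure law. By \eqref{unif}, $p_i$ is locally equi-integrable, and $p_i-p(\rho_i)\to0$ locally in measure.

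\medskip
\noindent\emph{Step 1: the effective viscous flux.}
Fix $q\in(1,s)$. Both $\dv(\rho_iu_i)$ and the terms $F_0$ tend to zero in $W^{-1,q}_\loc$, since $q<3/2$. For smooth $\xi$,
\[
\dv(V_i\otimes\rho_iu_i)=\dv((V_i-\xi)\otimes\rho_iu_i)+\xi\dv(\rho_iu_i)+(\rho_iu_i\cdot\nabla)\xi.
\]
The last two terms are precompact in $W^{-1,q}_\loc$. By \eqref{unif}, $\rho_i|u_i||V_i-V|$ is bounded in $L^s_\loc$. It tends to zero locally in measure, hence in $L^q_\loc$. Also $\rho_i|u_i||V-\xi|$ is uniformly small in $L^s_\loc$ when $\xi$ is close to $V$ in $H^1_\loc$. So the left hand side is precompact in $W^{-1,q}_\loc$.

Taking the divergence of the momentum equation, we see that $\Delta(p_i-\mu\dv u_i)$ is precompact in $W^{-2,q}_\loc$. Interior elliptic estimates give
\[
p_i-\bar p-\mu\dv(u_i-u)\to0\quad\text{in }L^1_\loc(\Omega).
\]
Since $\dv(u_i-u)$ is bounded in $L^2(\Omega)$, the variance $\cV:=\ol{(p-\bar p)^2}$ belongs to $L^1(\Omega)$.

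Let $b'$ be Lipschitz and zero for large $\rho$. Passing to the limit in \eqref{apren} or \eqref{ren}, we obtain
\begin{equation}\label{limren}
\dv(\bar bu)+\ol{\hat b}\,\dv u+\mu^{-1}\ol{\hat b\,(p-\bar p)}=-\mathfrak m_b\quad\text{in }\Omega.
\end{equation}
Here $\mathfrak m_b\ge0$ if $b$ is convex. If $|b''|\le Ah'$, then $\mathfrak m_b$ is a measure of total variation at most $AD$. For weak solutions $\mathfrak m_b=0$.

\medskip
\noindent\emph{Step 2: $\bar\rho$ satisfies \eqref{ren}.}
Let $T$ be smooth and concave, with $T(t)=t$ for $t\le1$ and $T$ constant for $t\ge3$. Put $T_l(\rho):=lT(\rho/l)$ and $t_l:=\ol{T_l}$. By \eqref{limren},
\[
\dv(t_lu)=f_l-\mathfrak m_{T_l},\qquad|\mathfrak m_{T_l}|(\Omega)\lesssim Dl^{1-\gamma},\qquad|f_l|\lesssim l\,\bigl(\ol{\mathbf 1_{\{\rho>l\}}}\bigr)^{1/2}\bigl(|\dv u|+\cV^{1/2}\bigr).
\]
Let $b\in C^1$ be constant on $[k,\infty)$, and let $l\ge4k$. Where $t_l\le k$, the Young measure gives mass at least $1/2$ to $[0,2k]$. There $\cV\gtrsim l^{2\gamma}\,\ol{\mathbf 1_{\{\rho>l\}}}$, and so
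\[
\|b'(t_l)f_l\|_{L^1}\le C(b,D)\,l^{1-\gamma}.
\]
By mollification and Lemma \ref{comm}, $\dv(b(t_l)u)+\hat b(t_l)\dv u$ is a measure of total variation at most $C(b,D)l^{1-\gamma}$. Since $t_l\to\bar\rho$ almost everywhere, $\bar\rho$ satisfies \eqref{ren}.

\medskip
\noindent\emph{Step 3: strong convergence.}
For $k\ge1$, let $b_k(\rho):=\rho\log(\rho/k)-\rho+k$ for $\rho\le k$ and $b_k(\rho):=0$ for $\rho>k$. This function is convex and $\hat b_k=\min\{\rho,k\}-k$. Put
\[
R_k:=\ol{b_k}-b_k(\bar\rho)\in[0,k],\qquad H_k:=\ol{\min\{\rho,k\}(p-\bar p)}\ge0.
\]
By \eqref{p2},
\[
0\le\min\{\bar\rho,k\}-\ol{\min\{\rho,k\}}=\min\bigl\{\ol{(\rho-k)_+},\ \ol{(k-\rho)_+}\bigr\}\lesssim k^{1-\gamma}\cV^{1/2}.
\]
Apply \eqref{limren} and Step 2 to $b_k(\cdot+\iota)$, subtract, and let $\iota\to0$. We get
\begin{equation}\label{defect}
\dv(R_ku)+\mu^{-1}H_k\le Ck^{1-\gamma}\cV^{1/2}|\dv u|.
\end{equation}

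We claim that $R_k\in L^1(\Omega)$. By \eqref{p2} and \eqref{unif}, $\bar\rho-\rho_+\in L^s+L^6$. So $\{\bar\rho<\rho_+/2\}$ has finite measure. Elsewhere we use $b_k''\le1/\rho$, and \eqref{p2} with $\varrho=p^{-1}(\bar p)\ge\bar\rho$, to obtain
\[
R_k\le\frac{\ol{(\rho-\bar\rho)^2}}{\bar\rho}\le\frac{\ol{(\rho-\varrho)^2}}{\bar\rho}\lesssim\cV.
\]
This proves the claim. As $R_k$ is also bounded and $V\in L^6$, we have $R_ku\in L^1(\Omega)$.

Test \eqref{defect} with $\psi_\iota\zeta_R$. Since $\nu\ge0$, Lemma \ref{hardy} gives
\[
-\int\zeta_RR_ku\cdot\nabla\psi_\iota\ge-\frac k\iota\int_{\{\iota<d<2\iota\}}\zeta_R|u-u_b|\to0\qquad(\iota\to0).
\]
Letting then $R\to\infty$, we find $\int H_k\le C(D)k^{1-\gamma}$.

The function $H_k$ is the covariance of $\min\{\rho,k\}$ and $p$, so it is nondecreasing in $k$. Hence $H_k=0$ for every $k$, and the Young measure is a Dirac mass almost everywhere. Thus a subsequence of $\rho_i$ converges almost everywhere. The remaining assertions follow from \eqref{unif}, Vitali's theorem and lower semicontinuity.
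\end{proof}

\subsection{Stationary solutions}

\begin{proof}[Proof of Theorems \ref{thH} and \ref{thE}]
Fix $D\ge1$ with $D>2(C_0+C_1)$. For $j\in\mathbb N$ take $\delta=1/j$, and let $\alpha\to0$ in Lemma \ref{approx}. We pass to a subsequence along which $\tau$ converges and the same alternative in \eqref{alt} holds.

Proposition \ref{compact} gives a limit $(\rho,u)$. By \eqref{apb}, the boundary fluxes $\rho\nu$ are bounded in $L^\gamma_\loc(\pO)$, uniformly in $\alpha$ and $j$. By \eqref{ap1}, their weak limit is a mass flux $J$ as in Definition \ref{def}. So $(\rho,u)$ is a weak solution for the stiffened pressure. It satisfies \eqref{unif}, and either $\tau=1$ or $\cW\ge\frac34D-C_1$.

We check \eqref{level}. Its two inequalities follow from \eqref{apb} and Lemma \ref{uniform}. Since $\delta>0$ and $m\ge6$, the bound \eqref{unif} implies $\rho-\rho_+\in L^6(\Omega)$. Hence $V\otimes\rho u\in L^2+L^6$, and Lemma \ref{global} gives $p-p_+\in L^2+L^6$.

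Proposition \ref{apriori} now yields $\cW\le D/4+C_0<\frac34D-C_1$. Therefore $\tau=1$.

We have obtained, for every $j$, a weak solution with $\delta=1/j$ and $\tau=1$ which satisfies \eqref{unif} with the same $D$. As $j\to\infty$ the data converge to the original ones. A second application of Proposition \ref{compact}, together with the weak compactness of the fluxes $J$, gives a weak solution of \eqref{ns} with $p(\rho)=K\rho^\gamma$.
\end{proof}

\appendix
\section{General inequalities}\label{sA}

The first lemma follows from the corresponding one-dimensional inequalities on normal segments.

\begin{lemma}[Hardy and trace inequalities]\label{hardy}
Let $f\in H^1_\loc(\ol\Omega)$, and let $f_b$ be its trace extended along normals. Then
\[
\int_{\{d<d_0\}}\frac{|f-f_b|^2}{d^2}\lesssim\|\nabla f\|^2,\qquad\int_{\pO}|f_b|^2\lesssim\int_{\{d<d_0\}}(|f|^2+|\nabla f|^2).
\]
\end{lemma}

\begin{lemma}[{Adams' inequality, \cite[Theorem 7.2.2]{AH}}]\label{adams}
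Let $1<r<3$ and $r<q<\infty$. If a measure $\mathfrak m\ge0$ on $\R^3$ satisfies $\mathfrak m(B(y,\iota))\le A\iota^{q(3/r-1)}$ for all balls, then
\[
\|f\|_{L^q(\mathfrak m)}\le C(r,q)A^{1/q}\|f\|_{W^{1,r}(\R^3)}.
\]
\end{lemma}

\begin{lemma}[Local pressure estimate]\label{necas}
Let $O$ be a bounded Lipschitz domain, and let $O'\subset O$ have positive measure. Suppose that $f\in L^1(O)$ and $\nabla f=\dv G+F$ in $O$. Let either $q=s$, or $q=2$ and $F=0$. Then
\[
\|f\|_{L^q(O)}\le C(O,O')\bigl(\|f\|_{L^1(O')}+\|G\|_{L^q(O)}+\|F\|_{L^1(O)}\bigr).
\]
The constant is uniform for $O=O_t$, $2\le t\le4$, and $O'=O_1$ in the rescaled cells.
\end{lemma}

\begin{proof}
For $\vp\in C_c^\infty(O)$ with mean zero, Bogovski\u\i's theorem \cite[Section III.3]{Ga} gives $\xi\in C_c^\infty(O)^3$ with $\dv\xi=\vp$ and $\|\xi\|_{W^{1,q'}}\le C\|\vp\|_{L^{q'}}$. The constant is uniform for uniformly star-shaped domains. For $q=s$ we have $q'>3$, so $\|\xi\|_{L^\infty}$ is controlled too. We test with $\xi$ and use duality.
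\end{proof}

\begin{lemma}[Global pressure estimate]\label{global}
Suppose that $f\in L^1(\Omega)+L^6(\Omega)$ and $\nabla f=\dv G+F$ in $\Omega$. Let either $q=s$, or $q=2$ and $F=0$. Then
\[
\|f\|_{L^q+L^6}\lesssim\|G\|_{L^q+L^6}+\|F\|_{L^1+L^2}.
\]
\end{lemma}

\begin{proof}
In case (H) there is a closed cone $\mathcal C$ with nonempty interior such that $\Omega+\mathcal C\subset\Omega$. Let $k(x):=a(x/|x|)x/|x|^3$, where $a$ is smooth on the unit sphere, is supported in $\mathcal C$, and has integral one. Then $\dv k$ is the Dirac mass at the origin.

For $\vp\in C_c^\infty(\Omega)$, the field $\xi:=k*\vp$ is supported in $\Omega$ and satisfies $\dv\xi=\vp$. It decays like $|x|^{-2}$ and its gradient like $|x|^{-3}$, so it is an admissible test function. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give
\[
\|\nabla\xi\|_{L^{q'}\cap L^{6/5}}+\|\xi\|_{L^2}\lesssim\|\vp\|_{L^{q'}\cap L^{6/5}}.
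\]
If $q'>3$, the same bound holds for $\|\xi\|_{L^\infty}$. Duality gives the assertion.

In case (E) we apply this argument in the six half-spaces $\{\pm x_i>R\}$, with $R$ large. We then use Lemma \ref{necas} in $\Omega\cap B(0,3R)$.
\end{proof}

\begin{lemma}[{Commutator lemma, \cite[Lemma II.1]{DL}}]\label{comm}
Let $f\in L^2_\loc(\Omega)$ and $u\in H^1_\loc(\Omega)$, and let $\vp_\iota$ be a standard mollifier. Then
\[
\dv((\vp_\iota*f)u)-\vp_\iota*\dv(fu)\to0\quad\text{in }L^1_\loc(\Omega)\text{ as }\iota\to0.
\]
\end{lemma}

\end{document}
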